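\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\eps}{\varepsilon}

\title{The total rank of periodic complexes with complete intersection homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A free resolution of a complete intersection of codimension $n$ has total rank at least $2^n$, but a periodic free complex with the same homology can be smaller. We determine the optimal bound for complexes of period $2m$ whose homology lies in one degree and is free over a complete intersection, in every codimension and in every characteristic not dividing $4m+2$. It grows like $\bigl(2\cos\frac{\pi}{4m+2}\bigr)^n$. In characteristic zero, we deduce that the least rank of a $2$-periodic free complex over a regular local ring of dimension $n$ whose homology is the residue field is $3^{n/2+O(\sqrt n)}$.
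\end{abstract}

\maketitle

\section{Introduction}

The total rank inequality is one of the basic numerical constraints on free resolutions. For regular rings it reads as follows:

\begin{theorem}[\cite{W}]
Let $R$ be a regular local ring of dimension $n$ in which $2$ is invertible. Then the ranks of the terms of a free resolution of a nonzero $R$-module of finite length add up to at least $2^n$.
\end{theorem}

Motivated by free group actions, Avramov, Buchweitz and Iyengar studied in \cite{ABI} how far this bound extends beyond resolutions. For bounded complexes with homology of finite length, it fails when $2$ is invertible \cite{IW} and holds in characteristic two \cite{V}. For differential modules that are not graded by the integers, it can fail even when the homology is the residue field. The mechanism is described in \cite{BE} and \cite{BV}: such an object is obtained by deforming a free resolution of its homology, and the deformation may introduce units in the differential. This raises the problem of finding the bound that replaces $2^n$.

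\medskip
In this article, we solve this problem for periodic complexes whose homology lies in one degree and is killed by a system of parameters. For a positive integer $m$, a \emph{$2m$-periodic free complex} is a free module $F$ of finite rank, graded by $\Z/2m$, with a differential of degree one. Thus $\rk F$ is the sum of the ranks over one period. For $m=1$, these are the matrix factorizations of zero. The answer involves the integers
\[
L_q(n)=\sum_{a=0}^{q-1}\ \Bigl|\,\sum_{j\ge0}(-1)^j\binom{n}{a+jq}\Bigr|,
\]
where $q$ is odd. We have $L_q(n)=2^n$ for $q>n$. For fixed $q$, the number $L_q(n)$ is within a constant factor of $\bigl(2\cos\frac{\pi}{2q}\bigr)^n$. We denote the length of a module by $\ell$.

\begin{theorem}\label{A}
Let $R$ be a Cohen--Macaulay local ring of dimension $n\ge1$ containing a field, and let $I$ be an ideal generated by a system of parameters. Let $F$ be a $2m$-periodic free complex whose homology lies in one degree and is killed by $I$.
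\begin{enumerate}
\item If the characteristic of $R$ does not divide $4m+2$, then
\[
\rk F\cdot\ell(R/I)\ \ge\ L_{2m+1}(n)\cdot\ell(H(F)).
\]
For every such $R$, $I$ and $m$, equality is attained by a complex whose homology is a nonzero free $R/I$-module.
\item If $m=1$, then $\rk F\cdot\ell(R/I)\ge 3^{n/2}\,\ell(H(F))$ in every characteristic.
\end{enumerate}
\end{theorem}

The homology of our extremal complexes needs many generators. In period two, asking for cyclic homology does not change the exponential rate:

\begin{theorem}\label{B}
Let $R$ and $I$ be as above, and assume that $R$ contains $\Q$. Let $r$ be the least rank of a $2$-periodic free complex whose homology is $R/I$. Then
\[
3^{n/2}\ \le\ L_3(n)\ \le\ r\ \le\ (4/3)^{\sqrt n}\;3^{n/2}.
\]
\end{theorem}

Let us explain where the difficulty lies. Modulo $I$, the complex $F$ is quasi-isomorphic to a free module over an exterior algebra. The differential of this module is a sum $\delta_q+\delta_{2q-1}+\cdots$, where $q=2m+1$ and $\delta_j$ is a matrix of $j$-forms. If only $\delta_q$ is present, the module splits into $q$ subcomplexes, and their Euler characteristics give the bound $L_q(n)$. This argument is classical. It is used in \cite{DS} for nilpotent Lie algebras, and Mark \cite{M} obtains in this way the bound $L_3(n)$ for a scalar cubic form, which is the closest earlier result to ours. The higher terms destroy the splitting, and the only Euler characteristic that survives is zero. We deal with them by adding a second differential, whose homology occupies a range of degrees too narrow for any $\delta_j$ to act on it. It is built from matrices that commute up to a root of unity, and it also provides the cases of equality.

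\medskip
Two ingredients are taken from elsewhere, and we include their proofs for completeness. The first is the decomposition of Lemma~\ref{strings}, a form of the Clebsch--Gordan rule at a root of unity that is familiar from spin chains \cite{PS} and $N$-complexes \cite{Ka}. The second is the computation of the homology of the Cartan $3$-form (Proposition~\ref{cartan}). It rests on Kostant's analysis of the Casimir operator on an exterior algebra \cite{Ko}; for unitary groups it is the spectrum of the fermionic matrix model of \cite{Ch}.

\medskip
The hypothesis that $I$ kills the homology is essential to our method. For a general module of finite length, $\ell(R/I)$ can be much larger than $\ell(H(F))$, and Theorem~\ref{A} then says little. In particular, we obtain neither an exponential bound for all periodic complexes nor the conjecture of \cite{BGS} on matrix factorizations.

\medskip
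The article is organized as follows. In \S~\ref{prelim}, we recall the perturbation lemma and evaluate the numbers $L_q(n)$. In \S~\ref{ext}, we work over an exterior algebra: narrow complexes are introduced in \S~\ref{narrowsec} and constructed in \S~\ref{roots}, which gives the main inequality (Theorem~\ref{main}). In \S~\ref{local}, we pass to local rings and prove Theorem~\ref{A}. The last part (\S~\ref{cyclic}) is devoted to Theorem~\ref{B}.

\section{Preliminary constructions}\label{prelim}

\subsection{Perturbation of a differential}

Let $C$ be a vector space with an endomorphism $d$ of square zero. Choose a decomposition $C=H\oplus B\oplus B'$, where $B$ is the image of $d$ and $H\oplus B$ is its kernel. If $C$ is graded and $d$ is homogeneous, we choose graded summands. We denote by $\iota$ and $\pi$ the inclusion of $H$ and the projection on $H$. Let $h$ be the endomorphism that vanishes on $H\oplus B'$ and is, on $B$, the inverse of $d\colon B'\to B$. The next statement is the homological perturbation lemma.

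\begin{lemma}\label{pert}
Let $t$ be an endomorphism of $C$ such that $(d+t)^2=0$ and $1+ht$ is invertible. Then $(C,d+t)$ has the same homology as $\bigl(H,\ \pi t(1+ht)^{-1}\iota\bigr)$.
\end{lemma}

\begin{proof}
Put $D=d+t$. The image of $ht$ lies in $B'$, so $1+ht$ restricts to an automorphism of $B'$, and this restriction equals $hD$. Since $\ker h=H\oplus B'$, we get $C=H\oplus B'\oplus D(B')$. The subcomplex $B'\oplus D(B')$ is acyclic, and the quotient is identified with $H$. For $v$ in $H$, the vector $w=(1+ht)^{-1}v$ is congruent to $v$ modulo $B'$. It satisfies $hDw=(w-v)+htw=0$, so that $Dw$ lies in $H\oplus B'$. Hence the class of $Dw$ in the quotient is $\pi Dw=\pi tw$.
\end{proof}

\subsection{Alternating binomial sums}\label{sums}

Let $q$ be odd. For $P$ in $\Z[T]$, we denote by $\|P\|_q$ the sum of the absolute values of the coefficients of the remainder of $P$ modulo $T^q+1$. Then $L_q(n)=\|(1+T)^n\|_q$.

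\begin{lemma}\label{euler}
Let $C$ be a finite-dimensional graded vector space with Poincar\'e polynomial $P$, endowed with a differential of degree $q$. If $H(C)$ lies in $q$ consecutive degrees, then $\dim H(C)=\|P\|_q$.
\end{lemma}

\begin{proof}
For $0\le a<q$, the subcomplex $\bigoplus_jC^{a+jq}$ has homology in at most one degree. The dimension of this homology is therefore $\bigl|\sum_j(-1)^j\dim C^{a+jq}\bigr|$.
\end{proof}

On the roots of $T^q+1$, the function $|1+T|$ has maximum $2\cos\frac{\pi}{2q}$. Evaluating at these roots and using Parseval's identity, we get
\[
\Bigl(2\cos\frac{\pi}{2q}\Bigr)^n\ \le\ L_q(n)\ \le\ \sqrt q\,\Bigl(2\cos\frac{\pi}{2q}\Bigr)^n.
\]
For $q=3$, we have $(1+T)^3\equiv3T(1+T)$, so that $L_3(n+2)=3L_3(n)$ for $n\ge1$. Hence
\begin{equation}\label{L3}
L_3(n)=\begin{cases}2\cdot3^{(n-1)/2}&\text{if $n$ is odd,}\\ 4\cdot3^{(n-2)/2}&\text{if $n$ is even and positive.}\end{cases}
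\end{equation}

\section{Twisted Koszul complexes (I)}\label{ext}

In this section, $k$ is a field, $q\ge3$ is an odd integer, and $\Lambda$ is the exterior algebra over $k$ on generators $\xi_1,\dots,\xi_n$ of degree one. All vector spaces are finite-dimensional.

\subsection{Twists and narrow complexes}\label{narrowsec}

\begin{definition}
A \emph{twist of order $q$} on a vector space $U$ is an element
\[
\delta\ \in\bigoplus_{j\ge q,\ j\text{ odd}}\Lambda^j\otimes\End(U)
\]
such that $\delta^2=0$. It acts on $\Lambda\otimes U$ by left multiplication, and we denote its homology by $H(\delta)$.
\end{definition}

If $W$ is a graded vector space, we denote by $\tau$ the operator $(-1)^{\deg}$ on $W$.

\begin{definition}
A \emph{narrow complex of order $q$} consists of a nonzero, nonnegatively graded vector space $W$ and a differential $\eps$ of degree $q$ on $\Lambda\otimes W$ such that:
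\begin{enumerate}
\item[--] $\eps$ anticommutes with the operators $\xi_i\otimes\tau$;
\item[--] the homology $H(\eps)$ lies in $q$ consecutive degrees.
\end{enumerate}
\end{definition}

A single narrow complex bounds the homology of all twists:

\begin{proposition}\label{compare}
Let $\delta$ be a twist of order $q$ on $U$, and let $(W,\eps)$ be a narrow complex of order $q$. Then
\[
\dim W\cdot\dim H(\delta)\ \ge\ \dim U\cdot\dim H(\eps).
\]
\end{proposition}

\begin{proof}
Let $s$ be an indeterminate, and put $C=\Lambda\otimes U\otimes W\otimes k(s)$, with $U$ in degree zero. The operator $\delta'=\delta\otimes\tau$ is a combination of odd monomials in the $\xi_i\otimes\tau$, with coefficients in $\End(U)$. Therefore it anticommutes with $\eps$, and $D=\eps+s\delta'$ is a differential on $C$. We estimate its homology over $k(s)$ in two ways.

The rank of the matrix $s^{-1}D=\delta'+s^{-1}\eps$ is at least the rank of its specialization $\delta'$. Thus
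\[
\dim H(C,D)\ \le\ \dim W\cdot\dim H(\delta).
\]

We now apply Lemma~\ref{pert} with $d=\eps$ and $t=s\delta'$, using a graded decomposition defined over $k$. The operator $1+sh\delta'$ is invertible, since its determinant is a polynomial in $s$ with constant term one. As $h$ has degree $-q$ and all the components of $\delta'$ have degree at least $q$, this operator preserves each subspace $C^{\ge i}$. So does its inverse. The differential $\pi t(1+ht)^{-1}\iota$ therefore raises degrees by at least $q$. It acts on $H(\eps)\otimes U\otimes k(s)$, which lies in $q$ consecutive degrees, so it vanishes. Hence $\dim H(C,D)=\dim U\cdot\dim H(\eps)$.
\end{proof}

\subsection{Narrow complexes from roots of unity}\label{roots}

For $\zeta$ in $k$, we put $[a]=1+\zeta+\dots+\zeta^{a-1}$. We fix an integer $N\ge2$ and assume that
\begin{equation}\label{qchar}
[N]=0\qquad\text{and}\qquad[a]\ne0\quad\text{for } 0<a<N.
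\end{equation}
Let $E$ be an operator of degree $e>0$ on a graded vector space $M$. A \emph{string of length $a$} is a subspace with a basis $v,Ev,\dots,E^{a-1}v$, where $v$ is homogeneous and $E^av=0$. Its \emph{centre} is $\deg v+e(a-1)/2$. We say that $(M,E)$ is \emph{centred at $c$} if $M$ is a direct sum of strings of length at most $N$, and all those of length less than $N$ have centre $c$.

\begin{lemma}\label{strings}
Let $E$ and $\theta$ be operators of degree $e$ on a graded vector space, such that $\theta^2=0$ and $\theta E=\zeta E\theta$. Let $M$ be an $E$-stable graded subspace on which $\theta$ is injective, with $M\cap\theta M=0$. If $(M,E)$ is centred at $c$, then $(M\oplus\theta M,\,E+\theta)$ is centred at $c+e/2$.
\end{lemma}

\begin{proof}
Put $E'=E+\theta$. By induction, $E'^{\,i}=E^i+[i]E^{i-1}\theta$ for $i\ge1$. We can assume that $M$ is a string of length $a$ generated by $v$. Then the vectors $E^iv$ and $E^i\theta v$, for $0\le i<a$, form a basis of $M\oplus\theta M$.

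If $a=N$, then $E'^{\,N}v=0$, and the space is the direct sum of the two $E'$-strings of length $N$ generated by $v$ and $\theta v$.

If $a<N$, then $E'^{\,a}v=[a]E^{a-1}\theta v\ne0$ and $E'^{\,a+1}v=0$. Put $w=E'v-[a]\theta v$. We have
\[
E'^{\,i}w=E'^{\,i+1}v-[a]E^i\theta v,
\]
which vanishes for $i=a-1$. Since $[a]\ne0$, these formulae show that the $2a$ vectors $v,\dots,E'^{\,a}v$ and $w,\dots,E'^{\,a-2}w$ span $M\oplus\theta M$. So this space is the direct sum of a string of length $a+1$ and a string of length $a-1$, the latter being absent if $a=1$. Both have centre $\deg v+ea/2=c+e/2$.
\end{proof}

For any root of unity $\eta$ in $k$ and any integer $l\geq 0$, there exist a nonzero vector space $W_0$ and invertible operators $X_1,\dots,X_l$ on it such that
\begin{equation}\label{torus}
X_jX_i=\eta\,X_iX_j\qquad\text{for } i<j.
\end{equation}
Indeed, if $\eta^b=1$, take a basis $(w_\alpha)$ indexed by $(\Z/b)^l$, and put $X_iw_\alpha=\eta^{\alpha_1+\dots+\alpha_{i-1}}w_{\alpha+e_i}$, where $e_i$ is the $i$-th unit vector.

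\begin{proposition}\label{narrow1}
Assume that the characteristic of $k$ does not divide $2q$. Then there exist a nonzero vector space $W$, placed in degree zero, and an element $\eps$ of $\Lambda^q\otimes\End(W)$ such that $(W,\eps)$ is a narrow complex of order $q$. Moreover, $\dim H(\eps)=L_q(n)\dim W$.
\end{proposition}

\begin{proof}
By restriction of scalars from a finite extension, we can assume that $k$ contains a primitive $2q$-th root of unity $\zeta$. Then \eqref{qchar} holds with $N=2q$. Choose $W=W_0$ and $X_1,\dots,X_n$ as in \eqref{torus} with $\eta=-\zeta$, and put $\theta_i=\xi_i\otimes X_i$. We have $\theta_i^2=0$, and $\theta_j\theta_i=\zeta\theta_i\theta_j$ for $i<j$.

Let $M_j=\Lambda(\xi_1,\dots,\xi_j)\otimes W$, so that $M_{j+1}=M_j\oplus\theta_{j+1}M_j$. By Lemma~\ref{strings} and induction, $(M_j,\,\theta_1+\dots+\theta_j)$ is centred at $j/2$. Put
\[
E=\theta_1+\dots+\theta_n\qquad\text{and}\qquad\eps=E^q.
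\]
Then $\eps^2=0$, and $\eps$ anticommutes with the $\xi_i$ because $q$ is odd. On a string of length $a$ generated by $v$, the homology of $\eps$ has as a basis the vectors $E^iv$ with
\[
\max(0,a-q)\ \le\ i\ \le\ \min(a-1,q-1).
\]
There is no such $i$ if $a=2q$. If $a<2q$, each of them satisfies $|i-(a-1)/2|\le(q-1)/2$. Hence $H(\eps)$ lies in the degrees at distance at most $(q-1)/2$ from $n/2$. Its dimension is given by Lemma~\ref{euler}.
\end{proof}

For $q=3$, a variant of this construction works in every characteristic.

\begin{proposition}\label{narrow2}
Over any field, there exists a narrow complex $(W,\eps)$ of order $3$ such that $\dim H(\eps)=\frac12L_3(n+1)\dim W$.
\end{proposition}

\begin{proof}
We can assume that $k$ contains a root $\zeta$ of $T^2+T+1$. Then \eqref{qchar} holds with $N=3$. Let $l=\lfloor n/2\rfloor$, choose $W_0$ and $X_1,\dots,X_l$ as in \eqref{torus} with $\eta=\zeta$, and put $\theta_i=\xi_{2i-1}\xi_{2i}\otimes X_i$. If $M_j=\Lambda(\xi_1,\dots,\xi_{2j})\otimes W_0$, then
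\[
M_{j+1}=(M_j\oplus\theta_{j+1}M_j)\ \oplus\ \xi_{2j+1}M_j\ \oplus\ \xi_{2j+2}M_j,
\]
and $\theta_{j+1}$ kills the last two summands. By Lemma~\ref{strings} with $e=2$, the pair $(M_l,E)$ is centred at $l$, where $E=\theta_1+\dots+\theta_l$.

Let $W=W_0\oplus W_1$, where $W_0$ has degree zero and $W_1$ is a copy of $W_0$ in degree one. We define $\eps$ to be $E$ from $\Lambda\otimes W_0$ to $\Lambda\otimes W_1$, and $E^2$ in the other direction. This is a differential of degree $3$. It commutes with the $\xi_i$ and anticommutes with $\tau$.

A string of length three in $M_l$ contributes no homology. A string of length one or two contributes one class in degree $l$ and one in degree $l+1$. If $n$ is odd, the remaining variable $\xi_n$ adds a copy of this homology shifted by one. In all cases, $H(\eps)$ lies in the degrees $l$, $l+1$, $l+2$. The Poincar\'e polynomial of $\Lambda\otimes W$ is $(1+T)^{n+1}\dim W_0$, and we conclude by Lemma~\ref{euler}.
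\end{proof}

Propositions~\ref{compare}, \ref{narrow1} and \ref{narrow2}, together with \eqref{L3}, give the main result of this section:

\begin{theorem}\label{main}
Let $\delta$ be a twist of order $q$ on $U$.
\begin{enumerate}
\item If the characteristic of $k$ does not divide $2q$, then $\dim H(\delta)\ge L_q(n)\dim U$. Equality holds for some $U\neq0$ and some twist in $\Lambda^q\otimes\End(U)$.
\item In every characteristic, $\dim H(\delta)\ge3^{n/2}\dim U$.
\end{enumerate}
\end{theorem}

\section{Twisted Koszul complexes (II)}\label{local}

In this section, $R$ is a Cohen--Macaulay local ring containing a field, and $x_1,\dots,x_n$ is a system of parameters. It is a regular sequence, and we denote by $I$ the ideal it generates. We fix $m\ge1$ and put $q=2m+1$.

\subsection{From periodic complexes to twists}

\begin{proposition}\label{totwist}
Assume that $R$ has a coefficient field $k$. Let $F$ be a $2m$-periodic free complex whose homology $U$ lies in one degree and is killed by $I$. Then there exists a twist $\delta$ of order $q$ on the $k$-vector space $U$ such that $H(F/IF)\simeq H(\delta)$.
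\end{proposition}

\begin{proof}
On $C=\Lambda\otimes_kF$, consider the anticommuting differentials
\[
d(\lambda\otimes f)=(-1)^{|\lambda|}\lambda\otimes d_Ff\qquad\text{and}\qquad t(\lambda\otimes f)=\sum_i\xi_i\lambda\otimes x_if.
\]
The Koszul sequence
\[
0\longrightarrow\Lambda^0\otimes F\xrightarrow{\ t\ }\cdots\xrightarrow{\ t\ }\Lambda^n\otimes F\longrightarrow F/IF\longrightarrow0
\]
is finite and exact, so $(C,d+t)$ has the same homology as $F/IF$.

Choose a $\Z/2m$-graded $k$-linear decomposition of $(F,d_F)$ as in \S~\ref{prelim}, with operators $\iota$, $\pi$ and $h$. It induces a decomposition of $(C,d)$, whose homotopy is $\lambda\otimes f\mapsto(-1)^{|\lambda|}\lambda\otimes hf$. The operator $ht$ raises the exterior degree, so it is nilpotent. By Lemma~\ref{pert}, the homology of $(C,d+t)$ is that of $\Lambda\otimes U$ for the differential
\[
\sum_{j\ge1}(-1)^{j-1}\,\pi t(ht)^{j-1}\iota.
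\]
Up to a sign depending only on $j$, the $j$-th term sends $\lambda\otimes u$ to
\[
(-1)^{(j-1)|\lambda|}\sum_{i_1,\dots,i_j}\xi_{i_1}\cdots\xi_{i_j}\lambda\ \otimes\ \pi\,x_{i_1}h\,x_{i_2}h\cdots h\,x_{i_j}\,\iota(u).
\]
Since $h$ has degree $-1$ and $U$ lies in one degree of $\Z/2m$, this term vanishes unless $j\equiv1$ modulo $2m$. In that case $j$ is odd, so the sign does not depend on $\lambda$, and the term is left multiplication by an element of $\Lambda^j\otimes\End(U)$. Finally, the term $j=1$ vanishes because $I$ kills $U$. The differential is therefore a twist of order $q$.
\end{proof}

\subsection{From twists to periodic complexes}

The converse construction is a deformation of the Koszul complex, of the kind studied in \cite{BV}.

\begin{proposition}\label{fromtwist}
Let $k$ be a subfield of $R$, let $W$ be a finite-dimensional $k$-vector space, and let $\eps$ be an element of $\Lambda^q\otimes\End(W)$ of square zero. Then there exists a $2m$-periodic free complex of rank $\dim_kH(\eps)$ whose homology lies in one degree and is isomorphic to $W\otimes_kR/I$.
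\end{proposition}

\begin{proof}
Put $G=\Lambda\otimes_kW\otimes_kR$ and $D=t+\eps$, where $t=\sum_ix_i\xi_i$. Then $D^2=0$. Since $q\equiv1$ modulo $2m$, the exterior degree makes $(G,D)$ a $2m$-periodic free complex. We write $G^i$ for the part of exterior degree $i$. The complex $(G,t)$ is exact except in degree $n$, and $tG^{n-1}=IG^n$.

Let $z$ be an element of $G$ such that $Dz\in G^n$. Let $z_i$ be its lowest nonzero component, and assume that $i<n-1$, or that $i=n-1$ and $Dz=0$. Then $tz_i=0$, so $z_i=ty$ for some $y$ in $G^{i-1}$. Replacing $z$ by $z-Dy$ raises the lowest degree and does not change $Dz$. By iteration, every cycle is homologous to an element of $G^n$, and every boundary lying in $G^n$ belongs to $D(G^{n-1})=IG^n$. Hence $H(G)\simeq G^n/IG^n\simeq W\otimes_kR/I$.

As $R$ is local, we can split off contractible summands from $G$ until the differential vanishes modulo the maximal ideal. The remaining complex has the same homology as $G$. Its rank is the dimension of the homology of $G$ over the residue field. There $D$ reduces to $\eps$, so this rank is $\dim_kH(\eps)$.
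\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Completion changes neither the ranks nor the lengths involved. For the inequalities, we can thus assume that $R$ has a coefficient field $k$. With the notation of Proposition~\ref{totwist},
\[
\rk F\cdot\ell(R/I)=\dim_kF/IF\ \ge\ \dim_kH(\delta)\qquad\text{and}\qquad\ell(H(F))=\dim_kU.
\]
Both inequalities follow from Theorem~\ref{main}. For the case of equality, we apply Proposition~\ref{fromtwist} to the element $\eps$ given by Proposition~\ref{narrow1} over the prime field of $R$. We get a complex of rank $L_q(n)\dim W$ whose homology is free of rank $\dim W$ over $R/I$.
\end{proof}

\begin{corollary}
Let $A$ be a Noetherian ring containing a field whose characteristic does not divide $4m+2$, and let $J$ be a proper ideal generated by a regular sequence of length $n\ge 1$. If the homology of a $2m$-periodic free complex $F$ lies in one degree and is isomorphic to $(A/J)^b$, then $\rk F\ge b\,L_{2m+1}(n)$.
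\end{corollary}

\begin{proof}
The localization of $A$ at a minimal prime of $J$ is Cohen--Macaulay of dimension $n$, and Theorem~\ref{A} applies to it.
\end{proof}

\section{Complexes with cyclic homology}\label{cyclic}

\subsection{The homology of the Cartan form}

Let $\g$ be a complex simple Lie algebra of rank $l$ with $\nu$ positive roots. We identify $\g$ with its dual by the Killing form, and we denote by $\Omega\in\Lambda^3\g$ the Cartan form $(u,v,w)\mapsto([u,v],w)$.

\begin{proposition}[cf.\ \cite{Ko}, \cite{Ch}]\label{cartan}
The homology of multiplication by $\Omega$ on $\Lambda\g$ has dimension $2^l\,3^\nu$.
\end{proposition}

\begin{proof}
Choose a basis $(e_a)$ of a compact real form of $\g$ that is orthonormal for the opposite of the Killing form. The structure constants $f_{abc}$ are real and totally antisymmetric. Summing over repeated indices, we have $f_{acd}f_{bcd}=\delta_{ab}$. Let $\psi_a$ be multiplication by $e_a$. Its adjoint $\iota_a$ is a contraction, and $\mathcal N=\psi_a\iota_a$ is the degree operator. Up to a nonzero scalar, multiplication by $\Omega$ is $Q=\frac16f_{abc}\psi_a\psi_b\psi_c$. Its homology is isomorphic to the kernel of $QQ^*+Q^*Q$.

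Put $Q_a=\frac12f_{abc}\psi_b\psi_c$. Moving all contractions to the right gives
\[
QQ^*+Q^*Q=\tfrac16\dim\g-\tfrac12\,\mathcal N+Q_aQ_a^*.
\]
The element $e_a$ acts on $\Lambda\g$ by $J_a=f_{abc}\psi_c\iota_b$. The same reordering, followed by the Jacobi identity $f_{abc}f_{ade}-f_{abe}f_{adc}=f_{ace}f_{abd}$, shows that the Casimir operator $\mathcal C=-J_aJ_a$ is
\[
\mathcal C=\mathcal N+f_{abc}f_{ade}\,\psi_c\psi_e\iota_b\iota_d=\mathcal N+\tfrac12f_{ace}f_{abd}\,\psi_c\psi_e\iota_b\iota_d=\mathcal N-2\,Q_aQ_a^*.
\]
Therefore $QQ^*+Q^*Q=\frac16\dim\g-\frac12\,\mathcal C$.

Let $\rho$ be the half-sum of the positive roots. On an irreducible summand of highest weight $\lambda$, the operator $\mathcal C$ is the scalar $(\lambda,\lambda+2\rho)$. By the formula of Freudenthal and de Vries, $\frac13\dim\g=8(\rho,\rho)$. Thus $QQ^*+Q^*Q$ acts on this summand by
\[
\tfrac12\bigl(8(\rho,\rho)-(\lambda,\lambda+2\rho)\bigr)=\tfrac12\,(2\rho-\lambda,\ \lambda+4\rho).
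\]
The weight $2\rho-\lambda$ is a sum of positive roots, so this number vanishes exactly when $\lambda=2\rho$. The weight $2\rho$ is the highest weight of $\Lambda\g$, and its multiplicity is $2^l$. By Weyl's formula, the corresponding irreducible module has dimension $3^\nu$.
\end{proof}

\subsection{The least rank in period two}

\begin{proof}[Proof of Theorem~\ref{B}]
Since $R/I$ is indecomposable, it lies in one degree. The lower bounds follow from Theorem~\ref{A} and \eqref{L3}.

For $a\ge0$, the cubic form $(u,v,w)\mapsto\tr([u,v]w)$ on $\mathfrak{gl}_a$ is defined over $\Q$. For $a\ge2$, it is pulled back from a nonzero multiple of the Cartan form of $\mathfrak{sl}_a$, and the centre doubles the dimension of its homology. By Proposition~\ref{cartan}, this dimension is
\[
2^a\,3^{a(a-1)/2}=(2/\sqrt3)^{\,a}\;3^{a^2/2}.
\]
The formula also holds for $a=0$ and $a=1$.

By Lagrange's theorem, we can write $n=a_1^2+a_2^2+a_3^2+a_4^2$ with $a_i\ge0$, and then $a_1+\dots+a_4\le2\sqrt n$. Let $\eps$ be the sum of the four corresponding forms, in disjoint sets of variables. By the K\"unneth formula,
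\[
\dim H(\eps)=(2/\sqrt3)^{\,a_1+\dots+a_4}\;3^{n/2}\ \le\ (4/3)^{\sqrt n}\;3^{n/2}.
\]
Proposition~\ref{fromtwist}, with $k=W=\Q$, gives a $2$-periodic free complex of this rank whose homology is $R/I$.
\end{proof}

\begin{remark}
The Lie algebras $\mathfrak{sl}_2$, $\mathfrak{gl}_2$ and $\mathfrak{sl}_3$ give complexes of rank $6$, $12$ and $108$. By \eqref{L3}, the equality $r=L_3(n)$ therefore holds for $n=3$, $4$ and $8$.
\end{remark}

When $2m\geq n$, we have $L_{2m+1}(n)=2^n$, which is the bound for resolutions of arbitrary modules of finite length. This suggests the following question, which we leave open:

\begin{question}
Let $R$ be a regular local ring of dimension $n$ containing $\Q$. Let $F$ be a $2m$-periodic free complex whose homology is nonzero, has finite length and lies in one degree. Is $\rk F$ at least $L_{2m+1}(n)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ABI} L.~L. Avramov, R.-O. Buchweitz and S.~Iyengar, \emph{Class and rank of differential modules}, Invent. Math. \textbf{169} (2007), 1--35.

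\bibitem{BV} M.~Banks and K.~VandeBogert, \emph{Differential modules and deformations of free complexes}, arXiv preprint.

\bibitem{BE} M.~K. Brown and D.~Erman, \emph{Minimal free resolutions of differential modules}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{BGS} R.-O. Buchweitz, G.-M. Greuel and F.-O. Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. \textbf{88} (1987), 165--182.

\bibitem{Ch} Y.~Chen, \emph{Fortuity with a single matrix}, arXiv preprint (2025).

\bibitem{DS} C.~Deninger and W.~Singhof, \emph{On the cohomology of nilpotent Lie algebras}, Bull. Soc. Math. France \textbf{116} (1988), 3--14.

\bibitem{IW} S.~B. Iyengar and M.~E. Walker, \emph{Examples of finite free complexes of small rank and small homology}, Acta Math. \textbf{221} (2018), 143--158.

\bibitem{Ka} M.~M. Kapranov, \emph{On the $q$-analog of homological algebra}, arXiv:q-alg/9611005.

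\bibitem{Ko} B.~Kostant, \emph{Eigenvalues of a Laplacian and commutative Lie subalgebras}, Topology \textbf{3} (1965), suppl.~2, 147--159.

\bibitem{M} T.~E. Mark, \emph{Triple products and cohomological invariants for closed $3$-manifolds}, Michigan Math. J. \textbf{56} (2008), 265--281.

\bibitem{PS} V.~Pasquier and H.~Saleur, \emph{Common structures between finite systems and conformal field theories through quantum groups}, Nuclear Phys. B \textbf{330} (1990), 523--556.

\bibitem{V} K.~VandeBogert, \emph{Carlsson's conjecture and the generalized total rank conjecture in characteristic two}, arXiv:2607.22844.

\bibitem{W} M.~E. Walker, \emph{Total Betti numbers of modules of finite projective dimension}, Ann. of Math. \textbf{186} (2017), 641--646.

\end{thebibliography}

\end{document}
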